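\documentclass[a4paper]{scrartcl}
\usepackage[left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\G}{\Gamma}
\newcommand{\Gh}{{\Gamma_h}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vh}{\mathbf{V}_h}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Kh}{\mathcal{K}_h}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Optimal-Order Parametric Finite Elements for the Surface Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
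\subtitle{All geometry orders, pointwise estimates, and a lower bound}
\maketitle

\paragraph*{Abstract.}
We analyze discretizations of the surface Stokes problem by continuous componentwise finite elements that use no geometric data other than the discrete surface. Let $m$ be the smaller of the element order and the geometry order. Hardering and Praetorius proved tangential $L^2$-convergence of order $m+1$ with two exceptions: flat triangles give only first order, and the Bochner form needs an improved Gaussian curvature. We show that the first loss is genuine and that no penalty parameter repairs it. We then remove both exceptions, with the same spaces, by using a curl--div form and the distributional curvature of the discrete surface. One variant needs no penalty at all. The error estimates hold in $W^{1,r}$ and $L^r$ for all $2\le r\le\infty$, also for the original symmetric-gradient scheme.

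\paragraph*{Keywords.}
surface Stokes equation; surface finite elements; penalty method; distributional curvature; maximum-norm estimates; lower bounds

\section{Introduction}
Let $\G\subset\R^3$ be a smooth, closed, connected surface with unit normal $n$, tangential projection $P$ and Gaussian curvature $K$. We write $\nabla$ for the covariant derivative and $E(u)=\operatorname{sym}\nabla u$.

\begin{problem}\label{p:stokes}
Given a tangential load $f$, find a tangential velocity $u$ and a pressure $p$ with mean zero such that
\[
-\operatorname{Div}E(u)+u-\nabla p=f,\qquad \dv u=0\qquad\text{on }\G .
\]
\end{problem}

For solenoidal fields the viscous term has two further forms, the Bochner form $-\frac12(\operatorname{Div}\nabla u+Ku)$ and the Hodge form $\frac12\curl^*\curl u-Ku$. Forms with an explicit curvature term have long been used in simulations \cite{NVW,RV}.

Continuous velocity elements on a piecewise polynomial surface $\Gh$ cannot be tangential, so their normal part is usually penalized. Optimal estimates are known if the penalty uses a better normal than that of $\Gh$ \cite{HLL,Reu}. The recovery of such normals is studied in \cite{DGG}, and Lagrange multipliers in \cite{EM}. Building on \cite{HP1}, Hardering and Praetorius \cite{HP} use only the normal of $\Gh$. For elements of order $k_u$, geometry of order $k_g$ and $m=\min\{k_u,k_g\}$ they prove
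\begin{equation}\label{e:HP}
\|u-Pu_h\|_{H^1}+\|p-p_h\|_{L^2}\lesssim h^{m},\qquad
\|u-Pu_h\|_{L^2}\lesssim h^{\min\{m+1,\,2k_g-1\}} .
\end{equation}
For the Bochner form, both exponents are further limited by the order of a curvature approximation. The elementwise curvature of $\Gh$ has order $k_g-1$, with a gain for even $k_g$ on structured meshes \cite{HPZ}. A different approach uses tangential but discontinuous velocities \cite{DN}. For some of those elements, second order in $L^2$ on flat triangles has recently been proved \cite{DK,CM}. Pointwise estimates are known for scalar surface problems \cite{De} and for the Euclidean Stokes problem \cite{GNS,GL}. We are not aware of any for the schemes of \cite{HP}.

We keep the spaces and the geometric data of \cite{HP} and improve \eqref{e:HP} in three ways.
\begin{enumerate}
\item A curl--div form has the orders $m$ and $m+1$ for \emph{every} $k_g\ge1$, without an improved normal or curvature. It works with a penalty weight independent of $h$, or with two velocity unknowns per node and no penalty. The Bochner form needs no improved curvature either (Theorem~\ref{t:main}).
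\item These estimates and \eqref{e:HP} hold in $W^{1,r}$ and $L^r$ for $2\le r\le\infty$, with at most one logarithm at $r=\infty$. For the schemes of optimal order, the pointwise bounds for the velocity gradient and the pressure have no logarithm (Theorem~\ref{t:main}).
\item For $k_g=1$ the exponent $2k_g-1$ in \eqref{e:HP} is sharp on every surface and every admissible mesh family. Unless $\G$ is a sphere, no penalty parameter improves it (Theorem~\ref{t:lower}).
\end{enumerate}
The curl--div form requires a constant viscosity, as in Problem~\ref{p:stokes}. We do not decide whether the remaining logarithms are necessary.

Section~\ref{s:disc} introduces the schemes. Section~\ref{s:stab} derives $W^{1,r}$-stability from the usual inf-sup condition by local energy estimates and duality, a strategy that goes back to \cite{SW,AL}. Section~\ref{s:geo} isolates the term that causes the loss of order and shows that it cancels in the curl--div form. Sections~\ref{s:err} and~\ref{s:low} contain the upper and lower bounds.

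\section{Discretization of the Surface Stokes Problem}\label{s:disc}
We abbreviate $k=k_g$. The product in $L^2(\G)$ is $(\cdot,\cdot)$, the norms of $L^r(\G)$ and $W^{l,r}(\G)$ are $\|\cdot\|_r$ and $\|\cdot\|_{l,r}$, and $1/r+1/r'=1$. Derivatives of piecewise smooth functions are taken elementwise. For a pair $U=(u,p)$ we set $\|U\|_{l,r}=\|u\|_{l,r}+\|p\|_{l-1,r}$ and $PU=(Pu,p)$. Throughout, $h$ is small enough. The constants in $\lesssim$ and $O(\cdot)$ are independent of $h$ and of $r$.

\subsection{Variational Forms of the Continuous Problem}
For tangential tensors $A$ put
\[
C_1A=\operatorname{sym}A,\qquad C_2A=\tfrac12A,\qquad C_3A=\operatorname{skew}A+(\tr A)P,
\]
and let $(\gamma_1,\gamma_2,\gamma_3)=(0,\frac12,1)$. For tangential fields define
\begin{gather*}
a^{(i)}(u,v)=(C_i\nabla u,\nabla v)+((1-\gamma_iK)u,v),\qquad b(v,q)=(q,\dv v),\\
\B((u,p),(v,q))=a^{(i)}(u,v)+b(v,p)+b(u,q).
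\end{gather*}
Note that $C_3\nabla u:\nabla v=\frac12\curl u\curl v+\dv u\dv v$. The identity $(\nabla u,(\nabla v)^t)=(\dv u,\dv v)-(Ku,v)$ gives
\begin{equation}\label{e:equiv}
a^{(1)}(u,v)=a^{(3)}(u,v)=a^{(2)}(u,v)+\tfrac12(\dv u,\dv v).
\end{equation}
Hence, for each $i$, the solution $U$ of Problem~\ref{p:stokes} satisfies $\B(U,(v,q))=(f,v)$ on $H^1_{\tan}\times L^2$. Write $\Sigma(v,q)=(v,\nabla v,q)$. Then $\B(U,V)=(\mathbb A\Sigma U,\Sigma V)$ with a smooth symmetric coefficient $\mathbb A$.

\begin{lemma}[The solution operator]\label{l:sol}
For $F\in L^2(\G;\R^3\times\R^{3\times3}\times\R)$ there is a unique $SF\in H^1_{\tan}\times L^2_0$ with $\B(SF,V)=(F,\Sigma V)$ for all $V$ in this space. For $2\le t<\infty$,
\[
\|SF\|_{1,t}\lesssim t\|F\|_t,\qquad \|S(g,0,0)\|_{2,t'}\lesssim t\|g\|_{t'},\qquad \|SF\|_{2,2}\lesssim\|F\|_{1,2}.
\]
At points $x\notin\operatorname{supp}F$, the field $\Sigma SF$ and its first derivatives are $O(\dist(x,\operatorname{supp}F)^{-3}\|F\|_1)$.
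\end{lemma}
\begin{proof}
Well-posedness follows from \eqref{e:equiv}, Korn's inequality and the inf-sup condition \cite{JOR}. The system is Douglis--Nirenberg elliptic on a closed manifold. Therefore $\Sigma S$ is a matrix of classical pseudodifferential operators of order $0$, and of order $-1$ in the first component of $F$ \cite[Sec.~19.5]{Ho}. An operator of order $0$ is bounded on $H^1$, and on $L^t$ and $L^{t'}$ with norm $O(t)$. In two dimensions, the $l$-th derivatives of its kernel are $O(\dist^{-2-l})$ \cite[Ch.~VI]{St}.
\end{proof}

\subsection{Vector Fields on the Discrete Surface}
As in \cite{De,HP}, we start from a conforming, shape-regular, quasi-uniform family of flat triangulations with vertices on $\G$. The closest-point projection $\pi$ maps each of them homeomorphically onto $\G$. The surface $\Gh$ is the image under the Lagrange interpolant $\pi_h$ of $\pi$ of degree $k$. Its normal is $n_h$ and its tangential projection is $P_h$.

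The surface $\Gh$ is a normal graph $\Phi(x)=x+d(x)n(x)$, $x\in\G$, with $d$ continuous and piecewise smooth. We use $\Phi$ to identify functions and elements on $\Gh$ with their lifts to $\G$. On each flat triangle, $\pi\circ\pi_h$ and its inverse have uniformly bounded derivatives. The interpolation estimates for $\pi-\pi_h$ thus give
\begin{equation}\label{e:d}
|d|+h|\delta|+h^2|\nabla\delta|\lesssim h^{k+1},\qquad\text{where }\delta:=\nabla d .
\end{equation}
Let $D$ be the componentwise surface derivative on $\G$ and $H=Dn$. On the tangent spaces of $\G$ we have
\[
D\Phi=P+dH+n\otimes\delta,\qquad G:=D\Phi^tD\Phi=P+O(h^{k+1}),\qquad \mu:=\sqrt{\det G}=1+O(h^{k+1}).
\]
The product in $L^2(\Gh)$ is $(\cdot,\cdot)_h=(\mu\,\cdot,\cdot)$. The map $R=D\Phi\,G^{-1/2}$ is an isometry between the tangent spaces of $\G$ and $\Gh$. We pull back the discrete covariant derivative and the flux by
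\[
\mathcal Gv=R^t(\nabla_\Gh P_hv)R,\qquad \mathcal Mv=\mu G^{-1}D\Phi^tv .
\]
The following mesh-dependent quantities are used, with $v_n=v\cdot n$:
\begin{gather*}
\|\varphi\|_{*,r}=\|\varphi\|_{1,r}+h\|\varphi\|_{2,r},\qquad [\varphi]_r=\|\varphi\|_r+h\|\varphi\|_{*,r},\\
\tn v_r=\|Pv\|_{*,r}+[v_n]_r,\qquad \tn{(v,q)}_r=\tn v_r+\|q\|_r,\qquad
\varepsilon_r(v)=h^{k-1}[v_n]_r+h^k\tn v_r .
\end{gather*}

\begin{lemma}[Expansion of the discrete operators]\label{l:exp}
Let $v=w+zn$ with $w=Pv$. Both $R^tv$ and $\mathcal Mv$ equal $w+z\delta+O(h^{k+1}|v|)$. With $\chi=0$ for $k=1$ and $\chi=1$ otherwise,
\begin{equation}\label{e:exp}
\mathcal Gv=\nabla w+\nabla(z\delta)+\chi(\delta\cdot w)H-\delta\otimes Hw+O\big(h^{k+1}(|v|+|\nabla w|+h|\nabla z|)\big).
\end{equation}
In particular $\|\mathcal Gv-\nabla w\|_r\lesssim\varepsilon_r(v)$. If $k=1$, then $\nabla\delta=H+O(h^2)$.
\end{lemma}
\begin{proof}
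The first claim follows from the formulas for $D\Phi$, $G$ and $\mu$. The normal $n_h$ is the normalization of $n-(P+dH)^{-1}\delta$. With \eqref{e:d} and $R^tn_h=0$ this gives
\[
n_h=n-\delta+O(h^{k+1}),\qquad R^tDn_h=H-\nabla\delta+O(h^{k+1}).
\]
For $k=1$ we have $Dn_h=0$, which proves the last claim. Next,
\[
\mathcal Gv=\big(R^tDv-(v\cdot n_h)R^tDn_h\big)G^{-1/2},\qquad Dv=\nabla w+zH+n\otimes(\nabla z-Hw),
\]
while $R^tP=P+O(h^{k+1})$ and $R^tn=\delta+O(h^{2k+1})$. Up to the remainder in \eqref{e:exp} we obtain
\[
\mathcal Gv=\nabla w+zH+\delta\otimes(\nabla z-Hw)-(z-\delta\cdot w)(H-\nabla\delta).
\]
Finally, $(\delta\cdot w)(H-\nabla\delta)=\chi(\delta\cdot w)H+O(h^{k+1}|w|)$. For $k=1$ this follows from the last claim, and for $k\ge2$ from $2k-1\ge k+1$.
\end{proof}

\subsection{Construction of the Finite Element Spaces}
The spaces are lifted from the flat triangulation by $\pi_h$. Let $V_h$ be a continuous finite element space with nodes $x_\alpha$, nodal basis $\varphi_\alpha$ and nodal interpolation $I_h$. Its reference space consists of polynomials and contains $\mathbb P_{k_u}$, $k_u\ge1$. Put $\Vh=V_h^3$. Let $Q_h$ be a continuous or discontinuous Lagrange space of degree at least $k_u-1$, and $Q_{0,h}=\{q\in Q_h:(q,1)_h=0\}$. The nodal interpolation of $Q_h$ is also denoted by $I_h$.

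For smooth $\omega$, $v\in V_h$ and $q\in Q_h$, we have elementwise the super-approximation estimates
\begin{equation}\label{e:super}
\begin{aligned}
{}[(1-I_h)(\omega v)]_r&\lesssim h^2\big(\|\nabla\omega\|_\infty\|\nabla v\|_r+\|\nabla\omega\|_{1,\infty}\|v\|_r\big),\\
\|(1-I_h)(\omega q)\|_r&\lesssim h\|\nabla\omega\|_\infty\|q\|_r .
\end{aligned}
\end{equation}
They follow from $(1-I_h)(\omega v)=\bar v(1-I_h)\omega+(1-I_h)((\omega-\bar\omega)(v-\bar v))$, where bars denote element means.

For each node choose a unit vector $n_\alpha$ with $|n_\alpha-n(x_\alpha)|\lesssim h^k$. \emph{The value of $n_h$ on any one adjacent element will do.} Define
\[
Z_h=\{v\in\Vh: v(x_\alpha)\cdot n_\alpha=0\ \text{for all }\alpha\},\qquad Nc=\sum_\alpha c(x_\alpha)n_\alpha\varphi_\alpha\quad(c\in V_h).
\]
Every $v\in\Vh$ splits uniquely as $v=v^\circ+Nc$ with $v^\circ\in Z_h$.

\begin{lemma}[Nodal splitting]\label{l:split}
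Let $1\le r\le\infty$ and $v=v^\circ+Nc\in\Vh$. Then
\begin{gather}
[Nc-cn]_r+[PNc]_r\lesssim h\|c\|_r,\qquad \|c\|_r+[v_n]_r\lesssim\|v\cdot n_h\|_r+h\|v\|_r,\label{e:N}\\
[v^\circ_n]_r+\|v^\circ\cdot n_h\|_r\lesssim h^{\min\{k,2\}}\|Pv^\circ\|_{1,r},\qquad \tn v_r\simeq\|Pv^\circ\|_{1,r}+\|c\|_r .\label{e:Z}
\end{gather}
Moreover, $\|v^\circ\|_{l,r}\simeq\|Pv^\circ\|_{l,r}$ on each element, for $l=0,1$.
\end{lemma}
\begin{proof}
On the support of $\varphi_\alpha$ we have $|n-n_\alpha|\lesssim h$. The identities
\[
Nc-cn=\sum_\alpha c(x_\alpha)(n_\alpha-n)\varphi_\alpha,\qquad v_n-c=\sum_\alpha v(x_\alpha)\cdot(n-n_\alpha)\varphi_\alpha
\]
give $[Nc-cn]_r\lesssim h\|c\|_r$ and $[v_n-c]_r\lesssim h\|v\|_r$ on each element. With inverse estimates this proves \eqref{e:N}. For $c=0$ it proves the last claim. The nodal values of $v^\circ_n$ are $O(h^k|v^\circ(x_\alpha)|)$, and $[(1-I_h)v^\circ_n]_r\lesssim h^2\|v^\circ\|_{1,r}$ by \eqref{e:super}. This proves the first part of \eqref{e:Z}. The second follows from the first, from \eqref{e:N} and from inverse estimates.
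\end{proof}

Thus $P$ maps $Z_h$ bijectively onto $X_h:=PZ_h\subset H^1_{\tan}$, and the usual inverse estimates hold in $X_h$. This conforming space is used only in the analysis.

We call $U=(u,p)\in H^2_{\tan}\times(H^1\cap L^2_0)$ a \emph{regular pair}. Its interpolant is $U_I=(u_I,p_I)\in Z_h\times Q_{0,h}$. Here $u_I=(I_hu)^\circ$, and $p_I$ is a Cl\'ement interpolant of $p$ minus its mean over $\Gh$. Since $|u(x_\alpha)\cdot n_\alpha|\lesssim h^k|u(x_\alpha)|$, standard interpolation estimates and \eqref{e:N} give, for $1\le l\le m$ and $1\le r\le\infty$,
\begin{equation}\label{e:int}
\begin{aligned}
{}[u-Pu_I]_r+h\|p-p_I\|_r+h^2\|\nabla(p-p_I)\|_r&\lesssim h^{l+1}\|U\|_{l+1,r},\\
[u_I\cdot n]_r+\|u_I\cdot n_h\|_r&\lesssim(h^k+h^{l+1})\|U\|_{l+1,r}.
\end{aligned}
\end{equation}
The constants are uniform down to $r=1$ because $W^{2,1}\subset C^0$ in two dimensions. If the mean is not subtracted, the estimates are local to element patches.

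\subsection{The Discrete Problems}
The distributional Gaussian curvature of $\Gh$, see \cite{BG}, acts on continuous functions by
\[
\langle\Kh,\varphi\rangle=\sum_{T\subset\Gh}\Big(\int_TK_h\varphi+\int_{\partial T}\kappa_T\varphi\Big)+\sum_{\text{vertices }x}\theta_x\varphi(x).
\]
Here $K_h$ is the elementwise curvature, $\kappa_T$ is the geodesic curvature of $\partial T$ with the Gauss--Bonnet sign, and $\theta_x$ is $2\pi$ minus the sum of the angles at $x$. For $k=1$ only the vertex sum remains. We define
\begin{align*}
a_i(u,v)&=(C_i\mathcal Gu,\mathcal Gv)_h-\gamma_i\langle\Kh,u\cdot v\rangle+(P_hu,P_hv)_h,\\
b_1(v,q)&=(q,\dv_\Gh P_hv)_h,\\
b_2(v,q)&=-(\nabla_\Gh q,v)_h+\tfrac12\sum_{\text{edges }e\subset\Gh}\int_e(q^+-q^-)\,v\cdot(\nu_h^+-\nu_h^-),\\
s_1(u,v)&=\eta\,(u\cdot n_h,v\cdot n_h)_h,\qquad
s_2(u,v)=\eta h^2\sum_\alpha(u(x_\alpha)\cdot n_\alpha)(v(x_\alpha)\cdot n_\alpha),
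\end{align*}
where $\nu_h^\pm$ are the outer conormals of the two elements at $e$. Since $R$ is an isometry, the forms $a_i$ depend on $\Gh$ alone. For example,
\[
a_3(u,v)=\tfrac12(\curl_\Gh P_hu,\curl_\Gh P_hv)_h+(\dv_\Gh P_hu,\dv_\Gh P_hv)_h-\langle\Kh,u\cdot v\rangle+(P_hu,P_hv)_h .
\]
The forms $a_1$, $b_1$ and, for continuous pressures, $b_2$ are those of \cite{HP}. So is $s_1$ with $\eta\simeq h^{-1}$. The form $a_2$ is their Bochner form with $\Kh$ as curvature.

\begin{problem}\label{p:disc}
Fix $i\in\{1,2,3\}$, $j\in\{1,2\}$ and $s\in\{s_1,s_2\}$. Find $U_h=(u_h,p_h)\in\Vh\times Q_{0,h}$ such that
\[
\B_h(U_h,V)+s(u_h,v)=(f,v)_h\qquad\text{for all }V=(v,q)\in\Vh\times Q_{0,h},
\]
where $\B_h(U_h,V)=a_i(u_h,v)+b_j(v,p_h)+b_j(u_h,q)$. The choice $s=s_2$, $\eta=\infty$ means that $\Vh$ is replaced by $Z_h$ and $s$ is omitted.
\end{problem}

\begin{lemma}[The divergence forms]\label{l:b}
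Let $v\in\Vh$, let $q$ be elementwise in $W^{1,r}$, and put $\beta_j(v,q)=b_j(v,q)-b(Pv,q)$. Then
\[
|\beta_j(v,q)|\lesssim(\|q\|_r+h\|\nabla q\|_r)\,\varepsilon_{r'}(v).
\]
If $j=2$ and $q\in W^{1,r}(\G)$, the term $\|q\|_r$ can be omitted.
\end{lemma}
\begin{proof}
For $j=1$ use $b_1(v,q)=(q,\tr\mathcal Gv)_h$ and Lemma~\ref{l:exp}. For $j=2$ put $\xi=\mathcal Mv-Pv$. Since $\mathcal Mv$ is the Piola transform of $P_hv$, elementwise integration by parts in $b$ gives
\[
\beta_2(v,q)=-(\nabla q,\xi)+\tfrac12\sum_{e\subset\G}\int_e(q^+-q^-)(\xi^++\xi^-)\cdot\nu^+ .
\]
We have $|\xi|\lesssim h^k|v_n|+h^{k+1}|v|$, so the first term is $O(h\|\nabla q\|_r\varepsilon_{r'}(v))$. The scaled trace inequality bounds the edge sum as claimed. This sum vanishes if $q$ has no jumps.
\end{proof}

\section{Analysis of Discrete Stability}\label{s:stab}
\subsection{Stability in the Energy Norm}
Our only stability assumption is the usual one.

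\begin{definition}[Stable pair]
The pair $(\Vh,Q_h)$ is \textbf{stable} if, for $j=1$ or for $j=2$,
\[
\|q\|_2\lesssim\sup_{0\ne v\in\Vh}\frac{b_j(v,q)}{\|v\|_{1,2}+h^{-1}\|v\cdot n_h\|_2}\qquad\text{for all }q\in Q_{0,h}.
\]
\end{definition}

This condition is implied by the V-stability of \cite[Sec.~3]{HP}, where the examples are the Taylor--Hood, MINI, conforming Crouzeix--Raviart and $\mathbb P_2$--$\mathbb P_0$ pairs. An independent proof for Taylor--Hood elements of all orders is in \cite{Reu}. From now on the pair is assumed to be stable.

\begin{lemma}[Stability of the conforming pair]\label{l:infsup}
For $w\in X_h$ let $\ell(w)=\sup_{q\in Q_{0,h}}b(w,q)/\|q\|_2$. Then
\begin{equation}\label{e:garding}
\|w\|_{1,2}^2\lesssim a^{(i)}(w,w)+C\ell(w)^2
\end{equation}
with a constant $C$ independent of $h$. The form $\B$ satisfies a uniform inf-sup condition on $X_h\times Q_{0,h}$ in the norm $\|\cdot\|_{1,2}$.
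\end{lemma}
\begin{proof}
For $i=1,3$, estimate \eqref{e:garding} is Korn's inequality. For $i=2$ write $w=w_0+\nabla\phi$ with $\dv w_0=0$ and $\phi\in L^2_0$. Then
\[
\|\nabla\phi\|_2^2=-b(w,\phi-\phi_I)-b(w,\phi_I)\lesssim(h\|w\|_{1,2}+\ell(w))\|\nabla\phi\|_2 .
\]
By \eqref{e:equiv} and $\curl w=\curl w_0$,
\[
a^{(2)}(w,w)=a^{(1)}(w_0,w_0)+\tfrac12\|\Delta\phi\|_2^2+O(\|\nabla\phi\|_2\|w\|_2).
\]
The first two terms control $\|w\|_{1,2}^2$, and \eqref{e:garding} follows.

Given $q\in Q_{0,h}$, choose $v=v^\circ+Nc$ with $b_j(v,q)\gtrsim\|q\|_2$ and $\|v\|_{1,2}+h^{-1}\|v\cdot n_h\|_2=1$. Lemma~\ref{l:split} gives $\|PNc\|_{1,2}+\varepsilon_2(v)\lesssim h$ and $\|Pv^\circ\|_{1,2}\lesssim1$. By Lemma~\ref{l:b}, $b(Pv^\circ,q)=b_j(v,q)+O(h\|q\|_2)\gtrsim\|q\|_2$. Brezzi's theorem completes the proof.
\end{proof}

\subsection{Stability in $W^{1,r}$}
Put $\lambda_r=\min\{r,|\log h|\}$. A general residual costs a factor $\lambda_r$. The next lemma avoids this factor for residuals that are smaller on interpolants of regular pairs.

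\begin{lemma}[Stability for $2\le r\le\infty$]\label{l:stab}
Let $W\in W^{1,r}_{\tan}\times L^r$ and $W_h\in X_h\times Q_{0,h}$. Suppose that $\B(W-W_h,\cdot)=R_1+R_2$ on $X_h\times Q_{0,h}$, with linear functionals that satisfy
\begin{gather*}
|R_1(V)|\le A_1\|V\|_{1,r'},\qquad |R_2(V)|\le A_2\|V\|_{1,r'},\\
|R_1(P\Psi_I)|\le A_1\big(h\|\Psi\|_{2,r'}+\|\dv\psi\|_{r'}\big)\quad\text{for all regular pairs }\Psi=(\psi,\phi).
\end{gather*}
Then $\|W_h\|_{1,r}\lesssim\|W\|_{1,r}+A_1+\lambda_rA_2$.
\end{lemma}
\begin{proof}
The form $\B$ vanishes on constant pressures. We extend $R_1,R_2$ to $X_h\times Q_h$ by zero on constant pressures, and we shift the pressures of $W$ and $W_h$ into $L^2_0$. This changes only the constants in the estimates.

Assume first that $R_2=0$. By Hahn--Banach, $R_1(V)=(F_1,\Sigma V)$ with $\|F_1\|_r\lesssim A_1$. Put $\mathcal E=W-W_h$ and $\rho=Mh$, where $M$ is large and will be fixed in Step~3. Until then, constants do not depend on $M$ as long as $\rho$ is small. We write $\|\cdot\|_B$ for the norm of $L^2(B)$.

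\emph{Step 1: a local estimate.} Let $B\subset B'$ be concentric geodesic balls of radii $\rho$ and $3\rho$. Set
\[
g=\|\Sigma W\|_{B'}+\|F_1\|_{B'},\qquad \vartheta=\rho^{-1}\|\Sigma W_h\|_{H^{-1}(B')} .
\]
Let $\omega$ be a cutoff that equals $1$ on $B$, is supported in the ball of radius $2\rho$, and satisfies $|\nabla^l\omega|\lesssim\rho^{-l}$.

For $V=(w,q)\in X_h\times Q_h$, with $w=Pv$ and $v\in Z_h$, put $V_\omega=(PI_h(\omega v),I_h(\omega q))$. This pair lies in $X_h\times Q_h$ and is supported in $B'$. By \eqref{e:super} and Lemma~\ref{l:split},
\begin{equation}\label{e:cut}
\|\omega V-V_\omega\|_{1,2}\lesssim M^{-1}\big(\|\Sigma V\|_{B'}+\rho^{-1}\|w\|_{B'}\big).
\end{equation}
Let $\bar w\in\R^3$ be the mean of $w$ over $B'$. Put $\bar V=(P(P\bar w)_I,0)$ and $V'=(w',q)=V-\bar V$. Since $w-P\bar w=P(w-\bar w)$, estimate \eqref{e:int} gives
\begin{equation}\label{e:mean}
\|\Sigma\bar V\|_{B'}\lesssim\rho|\bar w|,\qquad \|w'\|_{B'}\lesssim\|w-\bar w\|_{B'}+h^2\rho|\bar w| .
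\end{equation}
Ne\v cas' inequality $\|w-\bar w\|_{B'}\lesssim\|Dw\|_{H^{-1}(B')}$ holds uniformly in $\rho$, by scaling in normal coordinates. Testing $w$ with $\omega$ gives $\rho^2|\bar w|\lesssim\|w\|_{H^{-1}(B')}+\rho\|w-\bar w\|_{B'}$. For $W_h=(w_h,q_h)$ we conclude that
\begin{equation}\label{e:necas}
\|\Sigma\bar W_h\|_{B'}+\rho^{-1}\|w_h'\|_{B'}\lesssim\vartheta .
\end{equation}

Let $Y=(W_h')_\omega$. The mean of its pressure is $O(\rho\|Y\|_{1,2})$. Lemma~\ref{l:infsup} therefore provides $V=(w,q)$ with $\|V\|_{1,2}=1$ and $\|Y\|_{1,2}\lesssim\B(Y,V)$. The embedding $H^1\subset L^4$ gives $|\bar w|\lesssim\rho^{-1/2}$, so $|\B(Y,\bar V)|\lesssim\rho^{1/2}\|Y\|_{1,2}$. With \eqref{e:mean} and Poincar\'e's inequality we get
\[
\|Y\|_{1,2}\lesssim\B(Y,V'),\qquad \|\Sigma V'\|_{B'}+\rho^{-1}\|w'\|_{B'}\lesssim1 .
\]
Now split
\begin{align*}
\B(Y,V')={}&\B(Y-\omega W_h',V')+\B(W_h',\omega V'-V'_\omega)+\B(W_h',V'_\omega)\\
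&+\big(\B(\omega W_h',V')-\B(W_h',\omega V')\big).
\end{align*}
By \eqref{e:cut} and \eqref{e:necas}, the first two terms are $O(M^{-1}\|\Sigma W_h\|_{B'}+\vartheta)$. The third equals $\B(W-\bar W_h,V'_\omega)-(F_1,\Sigma V'_\omega)$, which is $O(g+\vartheta)$. The commutator equals
\[
\big(\mathbb A(0,w_h'\otimes\nabla\omega,0),\Sigma V'\big)-\big(\mathbb A\Sigma W_h',(0,w'\otimes\nabla\omega,0)\big).
\]
It is $O(\vartheta)$ by \eqref{e:necas}, because $w'\otimes\nabla\omega$ has norm $O(\rho^{-1})$ in $H^1_0(B')$. Using \eqref{e:cut} and \eqref{e:necas} once more, we find $\|\Sigma W_h\|_B\lesssim g+M^{-1}\|\Sigma W_h\|_{B'}+\vartheta$. Since $\|\cdot\|_{H^{-1}(B')}\lesssim\rho\|\cdot\|_{B'}$, this gives
\begin{equation}\label{e:local}
\|\Sigma\mathcal E\|_B\lesssim g+M^{-1}\|\Sigma\mathcal E\|_{B'}+\rho^{-1}\|\Sigma\mathcal E\|_{H^{-1}(B')} .
\end{equation}

\emph{Step 2: duality.} Take the centers $y_a$ of the balls from a maximal $\rho$-separated subset of $\G$. The $B_a$ cover $\G$, and the $B_a'$ have bounded overlap. Put $\xi_a=\|\Sigma\mathcal E\|_{B_a}$ and
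\[
\kappa_{ab}=(1+\dist(y_a,y_b)/\rho)^{-3}.
\]
Since $\G$ is two-dimensional, the row and column sums of $\kappa$ are bounded. Hence $\kappa$ is uniformly bounded on all $\ell^t$, $1\le t\le\infty$.

Choose $F^b\in H^1_0(B_b')$ of norm one with $(F^b,\Sigma\mathcal E)=\|\Sigma\mathcal E\|_{H^{-1}(B_b')}$, and let $\Psi^b=SF^b$. We have $\|F^b\|_2\lesssim\rho$ and $\|F^b\|_1\lesssim\rho^2$. Lemma~\ref{l:sol} thus gives $\|\Sigma\Psi^b\|_{H^1(B_a')}\lesssim\kappa_{ab}$. By the local form of \eqref{e:int},
\begin{equation}\label{e:dual}
(F^b,\Sigma\mathcal E)=\B(\mathcal E,\Psi^b-P\Psi^b_I)+R_1(P\Psi^b_I)\lesssim h\sum_a\kappa_{ab}\xi_a+|R_1(P\Psi^b_I)| .
\end{equation}
To bound the last term in $\ell^r$, let $(t_b)$ have norm one in $\ell^{r'}$ and put $\Psi=\sum_bt_b\Psi^b$. H\"older's inequality on each ball gives $\|\Psi\|_{2,r'}\lesssim\rho^{1-2/r}$. The function $\dv\psi$ is the last component of $\sum_bt_bF^b$ minus its mean, so $\|\dv\psi\|_{r'}\lesssim\rho^{2-2/r}$. The hypothesis on $R_1$ now yields
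\[
\big\|(R_1(P\Psi_I^b))_b\big\|_{\ell^r}\lesssim\rho^{2-2/r}A_1 .
\]

\emph{Step 3: summation.} Insert \eqref{e:dual} into \eqref{e:local} and take $\ell^r$-norms. H\"older's inequality for the terms $g$ gives
\[
\|\xi\|_{\ell^r}\lesssim\rho^{1-2/r}(\|W\|_{1,r}+A_1)+M^{-1}\|\xi\|_{\ell^r}.
\]
We fix $M$ so that the last term can be absorbed. The inverse estimate
\[
\|W_h\|_{1,r}\lesssim h^{2/r-1}\big\|(\|\Sigma W_h\|_{B_a})_a\big\|_{\ell^r}
\]
then proves the lemma for $R_2=0$.

\emph{Step 4: general $R_2$.} Let $t=\lambda_r\le r$ and write $R_2(V)=(F_2,\Sigma V)$ with $\|F_2\|_t\lesssim A_2$. Let $\tilde W_h\in X_h\times Q_{0,h}$ solve $\B(\tilde W_h,\cdot)=R_2$. Apply the case already proved to $SF_2$ and $\tilde W_h$, with exponent $t$ and no residual. With Lemma~\ref{l:sol} this gives $\|\tilde W_h\|_{1,t}\lesssim tA_2$. Since $h^{2/r-2/t}\lesssim1$, the same bound holds for $\|\tilde W_h\|_{1,r}$. Finally, $\B(W-(W_h+\tilde W_h),\cdot)=R_1$, and the first case applies again.
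\end{proof}

\section{Geometric Errors}\label{s:geo}
We begin with the curvature. The argument is the metric deformation technique of \cite{BG,GN}. It gives order $k+1$ here because the normal graph changes the metric only by $O(h^{k+1})$.

\begin{lemma}[The curvature term]\label{l:K}
If $\varphi$ is continuous and elementwise in $H^2$, then $|\langle\Kh-K,\varphi\rangle|\lesssim h^k\|\varphi\|_{*,1}$. If $\varphi\in H^2(\G)$, then $|\langle\Kh-K,\varphi\rangle|\lesssim h^{k+1}\|\varphi\|_{2,1}$.
\end{lemma}
\begin{proof}
Let $g_t$ be a smooth family of piecewise smooth metrics with single-valued tangential-tangential components on the edges. By \cite[Sec.~4]{BG}, their distributional curvatures satisfy
\[
\frac{d}{dt}\langle\mathcal K(g_t),\varphi\rangle=\frac12\sum_T\Big(\int_T\langle\dot g-g_t\tr\dot g,\operatorname{Hess}\varphi\rangle+\int_{\partial T}\dot g(\mathbf t,\mathbf t)\,\partial_\nu\varphi\Big).
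\]
Here the unit tangent $\mathbf t$, the outer conormal $\nu$, and all operations and measures refer to $g_t$. We take $g_t=P+t(G-P)$, which is admissible because $\Phi$ is continuous. Then $\mathcal K(g_0)=K$ and $\mathcal K(g_1)=\Kh$.

By \eqref{e:d}, $|\dot g|+h|\nabla\dot g|\lesssim h^{k+1}$. The element terms therefore sum to $O(h^{k+1}\|\varphi\|_{2,1})$. The trace inequality $h\sum_T\|\nabla\varphi\|_{L^1(\partial T)}\lesssim\|\varphi\|_{*,1}$ gives the first estimate. If $\varphi\in H^2(\G)$, the two conormal derivatives on an edge sum to $O(h^{k+1}|\nabla\varphi|)$. This gives the second estimate.
\end{proof}

For discrete pairs define the symmetric form $\D(V,V')=\B_h(V,V')-\B(PV,PV')$. Its leading part is described by
\[
\F(W;v)=(C_i\nabla w,\mathcal Gv-\nabla Pv)+\beta_j(v,p),\qquad W=(w,p)\text{ with $w$ tangential}.
\]
Lemmas~\ref{l:exp} and~\ref{l:b} give
\begin{equation}\label{e:F1}
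|\F(W;v)|\lesssim(\|W\|_{1,r}+h\|\nabla p\|_r)\,\varepsilon_{r'}(v).
\end{equation}
From now on, put $\tau=0$ if $(i,j)=(3,2)$, and $\tau=1$ otherwise.

\begin{lemma}[The critical term]\label{l:crit}
Let $U=(u,p)$ be a regular pair, $v\in\Vh$ and $1\le r\le\infty$. Put $\sigma=C_i\nabla u+pP$ if $j=1$, and $\sigma=C_i\nabla u$ if $j=2$. Then
\begin{align}
\F(PU_I;v)&=(\sigma,\nabla(v_n\delta))+O\big(h\|U\|_{2,r}\,\varepsilon_{r'}(v)\big),\label{e:F2}\\
|(\sigma,\nabla(v_n\delta))|&\lesssim h^{k-1}\big((h+\tau)\|U\|_{2,r}+\|\dv u\|_r\big)[v_n]_{r'} .\label{e:F3}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{e:F1} and \eqref{e:int} we may replace $PU_I$ by $U$ in \eqref{e:F2}. For $j=2$, the term $\beta_2(v,p)$ belongs to the remainder by Lemma~\ref{l:b}. For $j=1$, it equals $(pP,\mathcal Gv-\nabla Pv)$ up to the remainder.

Now insert \eqref{e:exp}, with $w=Pv$. As in \cite{HLL}, we integrate the terms that are linear in $\delta=\nabla d$ by parts:
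\[
\big(\sigma,\chi(\delta\cdot w)H-\delta\otimes Hw\big)=-\big(d,\dv(\chi(\sigma:H)w-\sigma Hw)\big)=O(h^{k+1}\|\sigma\|_{1,r}\|w\|_{1,r'}).
\]
This proves \eqref{e:F2}.

We have $\|\nabla(v_n\delta)\|_{r'}\lesssim h^{k-1}[v_n]_{r'}$. This proves \eqref{e:F3} for $\tau=1$. For $\tau=0$ it bounds the contribution of $(\dv u)P$, and only $\sigma_0=\operatorname{skew}\nabla u$ remains. Elementwise integration by parts gives
\[
(\sigma_0,\nabla(v_n\delta))=-(\operatorname{Div}\sigma_0,v_n\delta)+\sum_T\int_{\partial T}v_n\,\delta\cdot\sigma_0\nu .
\]
Since $\sigma_0$ is skew, $\sigma_0\nu$ is tangent to the edge. The derivative of $d$ along an edge is single-valued, and so are $v_n$ and $\sigma_0$. Hence the edge terms cancel. The remaining term is $O(h^k\|u\|_{2,r}\|v_n\|_{r'})$.
\end{proof}

\begin{lemma}[The combined geometric error]\label{l:D}
Let $1\le r\le\infty$ and let $V=(v,q)$, $V'=(v',q')$ be discrete pairs. Then
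\begin{equation}\label{e:D}
\begin{aligned}
\D(V,V')={}&\F(PV;v')+\F(PV';v)-\gamma_i\langle\Kh-K,Pv\cdot Pv'\rangle\\
&+O\big(([v_n]_r+h^k\tn v_r)([v'_n]_{r'}+h\tn{v'}_{r'})\big).
\end{aligned}
\end{equation}
For regular pairs $U=(u,p)$, $\Psi=(\psi,\phi)$ and $1\le l\le m$, the following estimates hold.
\begin{enumerate}
\item[(a)] $|\D(V,V')|\lesssim\tn V_r\tn{V'}_{r'}$, with an additional factor $h$ if $v,v'\in Z_h$.
\item[(b)] $|\D(U_I,V)|\lesssim h^l\|U\|_{l+1,r}\tn V_{r'}+h^{k-1}(\tau\|U\|_{2,r}+\|\dv u\|_r)[v_n]_{r'}$.
\item[(c)] If $\dv u=0$, then $|\D(U_I,\Psi_I)|\lesssim\|U\|_{l+1,r}\big((h^{l+1}+\tau h^{2k-1})\|\Psi\|_{2,r'}+h^k\|\dv\psi\|_{r'}\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expand $\mathcal Gv=\nabla Pv+(\mathcal Gv-\nabla Pv)$, do the same for $v'$, and use $v\cdot v'=Pv\cdot Pv'+v_nv_n'$. Four contributions are not displayed in \eqref{e:D}:
\begin{itemize}
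\item The product of the two gradient defects is $O(\varepsilon_r(v)\varepsilon_{r'}(v'))$.
\item The terms with $\mu-1$ are $O(h^{k+1}\tn v_r\tn{v'}_{r'})$.
\item By Lemma~\ref{l:exp}, the mass term adds to these $O(h^k[v_n]_r\tn{v'}_{r'}+h^k\tn v_r[v_n']_{r'})$.
\item The term $\langle\Kh,v_nv_n'\rangle$ is $O([v_n]_r[v_n']_{r'})$ by Lemma~\ref{l:K}, since $h\|v_nv_n'\|_{*,1}\lesssim[v_n]_r[v_n']_{r'}$.
\end{itemize}
Each is bounded by the remainder in \eqref{e:D}.

By Lemma~\ref{l:K}, the curvature term in \eqref{e:D} is $O(h^k\tn v_r\tn{v'}_{r'})$. Thus (a) follows from \eqref{e:F1}, \eqref{e:Z} and an inverse estimate for the pressures.

For (b), apply Lemma~\ref{l:crit} to $\F(PU_I;v)$. Apply \eqref{e:F1} to $\F(PV;u_I)$, noting that $\varepsilon_r(u_I)\lesssim h^k\|U\|_{2,r}$. The remainder is bounded by \eqref{e:int}.

For (c), apply Lemma~\ref{l:crit} to both $\F$-terms. By \eqref{e:int}, the normal parts of the two interpolants are $O(h^k+h^2)$, and the remainder is $O(h^{l+1})$, relative to the norms of $U$ and $\Psi$. For the curvature term we have
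\[
\|Pu_I\cdot P\psi_I-u\cdot\psi\|_{*,1}\lesssim h\|u\|_{2,r}\|\psi\|_{2,r'} .
\]
Use the first estimate of Lemma~\ref{l:K} for this difference, and the second for $u\cdot\psi$.
\end{proof}

\section{A Priori Error Analysis}\label{s:err}
We consider three versions of Problem~\ref{p:disc}:
\begin{enumerate}
\item[(A)] any $(i,j)$, and $s=s_1$ with $\eta=\Lambda/h$ for a fixed $\Lambda>0$, as in \cite{HP};
\item[(B)] $(i,j)=(3,2)$, and $s=s_1$ with a fixed $\eta\ge\eta_0$;
\item[(C)] $(i,j)=(3,2)$, and $s=s_2$ with any $\eta\in[\eta_0,\infty]$, which may depend on $h$.
\end{enumerate}

\begin{theorem}\label{t:main}
Let $(\Vh,Q_h)$ be a stable pair and $m=\min\{k_u,k_g\}$. There is $\eta_0>0$, independent of $h$, such that each of the schemes (A), (B), (C) has a unique solution for $h\le h_0$. Let $2\le r\le\infty$, let $\lambda_r=\min\{r,|\log h|\}$, and assume $\Theta=\|u\|_{m+1,r}+\|p\|_{m,r}<\infty$.

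For (B) and (C) with any $k_g\ge1$, and for (A) with $k_g\ge2$,
\begin{align}
\|u-Pu_h\|_{1,r}+\|p-p_h\|_r+\|u_h\cdot n\|_r&\lesssim h^m\Theta,\label{e:main1}\\
\|u-Pu_h\|_r&\lesssim\lambda_rh^{m+1}\Theta.\label{e:main0}
\end{align}
For (A) with $k_g=1$,
\begin{equation}\label{e:mainA}
\|u-Pu_h\|_{1,r}+\|p-p_h\|_r\lesssim\lambda_rh\Theta,\qquad\|u-u_h\|_r\lesssim h\Theta .
\end{equation}
For (A) we also have $\|u_h\cdot n\|_r\lesssim h^{\min\{k_u+1,k_g\}}\Theta$. The constants and $h_0$ are independent of $r$, and in case (C) also of $\eta$.
\end{theorem}
\begin{proof}
Let $U_h$ be any discrete solution. Write
\[
U_h-U_I=V^\circ+V^N,\qquad V^\circ=(e^\circ,e_p)\in Z_h\times Q_{0,h},\qquad V^N=(Nc,0),
\]
and put $x=\|PV^\circ\|_{1,r}$ and $y=\|c\|_r$. We shall bound $x+y$ by a multiple of $\Theta$. For $f=0$ this gives uniqueness, and hence existence. To shorten the formulas we omit the factor $\Theta$. Note that $\|f\|_r\lesssim\Theta$.

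The error is $\mathcal E=U-PU_h=W-PV^\circ$, where $W=U-PU_I-PV^N$. Lemma~\ref{l:split} and \eqref{e:int} give
\begin{equation}\label{e:pre}
\|W\|_{1,r}\lesssim h^m+y,\qquad \|u_h\cdot n_h-c\|_r+\|u_h\cdot n-c\|_r\lesssim h^k+h^{m+1}+h(x+y).
\end{equation}
For every discrete test pair $V=(v,q)$ we have the error equation
\begin{equation}\label{e:err}
\B(\mathcal E,PV)=((1-\mu)f,Pv)+\D(U_h,V)+s(u_h,v).
\end{equation}

\emph{Step 1: the normal part.} If $\eta=\infty$, then $y=0$. Otherwise take $V=(Nc',0)$ in \eqref{e:err}. By \eqref{e:N} and Lemma~\ref{l:D}(a),(b),
\[
|s(u_h,Nc')|\lesssim(h^m+\tau h^{k-1}+x+y)\|c'\|_{r'} .
\]
On the other hand, $s_2(u_h,Nc')=\eta h^2\sum_\alpha c(x_\alpha)c'(x_\alpha)$. By \eqref{e:N} and \eqref{e:pre},
\[
s_1(u_h,Nc')=\eta(c,c')+O\big(\eta(h^k+h^{m+1}+hx+hy)\|c'\|_{r'}\big).
\]
For both pairings of $c$ with $c'$, the supremum over $\|c'\|_{r'}=1$ is $\gtrsim y$. For the nodal pairing this is the duality of $\ell^r$ and $\ell^{r'}$. For $(c,c')$ it is the $L^{r'}$-stability of the $L^2$-projection, cf.\ \cite{DDW}. Indeed, the matrix $h^{-2}(\varphi_\alpha,\varphi_\beta)$ is sparse, bounded and uniformly positive definite. By a Neumann series its inverse decays exponentially in the graph distance, so it is bounded on all $\ell^t$. We conclude that
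\begin{equation}\label{e:y}
y\lesssim h^k+h^{m+1}+\tau\eta^{-1}h^{k-1}+(h+\eta^{-1})(h^m+x+y),
\end{equation}
with a constant independent of $\eta$.

\emph{Step 2: the tangential part.} Exclude for now scheme (A) with $k=1$, so that $\tau h^{k-1}\le h$. For $V\in Z_h\times Q_{0,h}$, split the right-hand side of \eqref{e:err} into
\[
R_1(PV)=\D(U_I,V)+\D(V^N,V),\qquad R_2(PV)=((1-\mu)f,Pv)+\D(V^\circ,V)+s(u_h,v).
\]
Lemma~\ref{l:D}(a),(b) and \eqref{e:Z} give $|R_1(PV)|\lesssim(h^m+y)\|PV\|_{1,r'}$. For a regular pair $\Psi$, apply part (c) to $\D(U_I,\Psi_I)$. Apply part (b), with $l=1$ and exponent $r'$, to $\D(\Psi_I,V^N)$. This yields
\[
|R_1(P\Psi_I)|\lesssim(h^m+y)\big(h\|\Psi\|_{2,r'}+\|\dv\psi\|_{r'}\big).
\]
The penalty term in $R_2$ vanishes in case (C). In the other cases, \eqref{e:Z} bounds it by a multiple of $\eta h^{\min\{k,2\}}\|u_h\cdot n_h\|_r\|PV\|_{1,r'}$, and $\eta h^{\min\{k,2\}}=O(h)$. Hence Lemma~\ref{l:stab} applies to $W$ and $W_h=PV^\circ$ with
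\begin{equation}\label{e:A}
A_1\lesssim h^m+y,\qquad A_2\le C_*h(h^m+x+y).
\end{equation}
Only $C_*$ depends on $\Lambda$ in case (A), or on $\eta$ in case (B). Once $C_*h|\log h|$ is small, we obtain $x\lesssim h^m+y$ with a constant independent of $\eta$. Insert this into \eqref{e:y}, and take $\eta_0$ large and $h$ small. Then $x+y\lesssim h^m$, and \eqref{e:main1} follows from \eqref{e:pre}.

\emph{Step 3: the $L^r$-estimate.} Let $t=\lambda_r$. For a smooth tangential field $g$ let $\Psi=S(g,0,0)$, so that $\dv\psi=0$. By \eqref{e:int}, \eqref{e:A}, Lemma~\ref{l:sol} and $r'\le t'$,
\begin{align*}
(g,u-Pu_h)&=\B(\mathcal E,\Psi-P\Psi_I)+R_1(P\Psi_I)+R_2(P\Psi_I)\\
&\lesssim(h\|\mathcal E\|_{1,r}+hA_1+A_2)\|\Psi\|_{2,r'}\lesssim t\,h^{m+1}\|g\|_{t'} .
\end{align*}
Thus $\|u-Pu_h\|_t\lesssim th^{m+1}$. By \eqref{e:N} and \eqref{e:int}, $u-Pu_h$ differs from $-Pe^\circ$ by $O(h^{m+1})$ in $L^r$. The inverse estimate $\|Pe^\circ\|_r\lesssim\|Pe^\circ\|_t$ now gives \eqref{e:main0}.

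\emph{Step 4: the remaining claims for (A).} If $k=1$, put the whole right-hand side of \eqref{e:err} into $R_2$. The same lemmas give $A_2\lesssim h+hx+y$, and hence $x\lesssim\lambda_r(h+y)$. Estimate \eqref{e:y} reads $y\lesssim h+hx$. Therefore $x\lesssim\lambda_rh$ and $y\lesssim h$. This proves the first bound in \eqref{e:mainA}. Using it with exponent $\min\{r,4\}$, together with $W^{1,4}\subset L^\infty$ and \eqref{e:pre}, proves the second.

For every $k$, estimate \eqref{e:y} now gives $y\lesssim h^k+h^{m+1}$. With \eqref{e:pre} this is the claimed bound for $u_h\cdot n$.
\end{proof}

\section{A Lower Bound on Piecewise Flat Surfaces}\label{s:low}
It remains to show that, for $k_g=1$, changing the penalty parameter cannot replace the change of the bilinear form. A strong penalty makes the discrete problem too stiff. A weak one makes it too soft, through the critical term of Lemma~\ref{l:crit}. Two fixed loads detect these effects for all $\eta$.

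\begin{theorem}\label{t:lower}
Let $k_g=1$, $i,j\in\{1,2\}$ and $s=s_1$, and let $(\Vh,Q_h)$ be a stable pair of any order. Suppose that $\G$ is not a round sphere. Then there are smooth solutions $(u^1,0)$ and $(u^2,0)$ of Problem~\ref{p:stokes}, with their respective loads, and constants $c_0,h_0>0$ such that
\[
\|u^1-Pu^1_h\|_2+\|u^2-Pu^2_h\|_2\ge c_0h
\]
for all $h\le h_0$ and all $\eta>0$. For $i=2$ we require $\eta\ge\eta_0$, with $\eta_0$ large enough and independent of $h$.

If $\G$ is a sphere and $\Lambda>0$ is fixed, the error for a nonzero rigid rotation satisfies the same lower bound for all $\eta\ge\Lambda/h$.
\end{theorem}
\begin{proof}
All norms have exponent $2$.

\emph{Step 1: monotonicity in $\eta$.} We claim that $a_i+s_1$ is positive definite on the discrete kernel $\{v\in\Vh:b_j(v,\cdot)=0\text{ on }Q_{0,h}\}$. This is clear for $i=1$. For $i=2$, let $v=v^\circ+Nc$ lie in the kernel, and put $x=\|Pv^\circ\|_{1,2}$ and $y=\|c\|_2$. Lemma~\ref{l:D}(a) and \eqref{e:N} give
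\[
\ell(Pv^\circ)\lesssim hx+y,\qquad a_2(v,v)=a^{(2)}(Pv^\circ,Pv^\circ)+O(hx^2+xy+y^2).
\]
By \eqref{e:garding}, $a_2(v,v)\ge C^{-1}x^2-Cy^2$. Also $y\lesssim\|v\cdot n_h\|_2+hx$ by \eqref{e:N}. The claim follows for $\eta=\eta_0$ large and $h$ small, and hence for all larger $\eta$.

Consequently, $(f,u_h)_h$ is the maximum of $2(f,v)_h-a_i(v,v)-s_1(v,v)$ over the kernel. Therefore
\[
\Delta(\eta):=(f,u)-(f,u_h)_h
\]
is nondecreasing in $\eta$. Moreover, $|\Delta(\eta)|\lesssim\|u-Pu_h\|_2+h^2$ uniformly in $\eta$. It thus suffices to find $\Lambda$, $u^1$ and $u^2$ such that $\Delta(\Lambda/h)\gtrsim h$ for $u^1$ and $-\Delta(\Lambda/h)\gtrsim h$ for $u^2$.

\emph{Step 2: expansion for $\eta=\Lambda/h$.} Let $u$ be smooth and solenoidal, and let $p=0$. Below, $O(\cdot)$ may depend on $u$ and $\Lambda$. Put
\[
\sigma=C_i\nabla u,\qquad \LL(v)=(\sigma,\nabla(v_n\delta)),\qquad \J(v)=s_1(v,v)+2\LL(v).
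\]
The proof of Theorem~\ref{t:main} shows that $\|\mathcal E\|_{1,2}$, $\tn{U_h-U_I}_2$ and $[u_h\cdot n]_2$ are $O(h)$. From \eqref{e:err}, \eqref{e:D} and \eqref{e:F2} we obtain
\begin{equation}\label{e:EL}
s_1(u_h,v)+\LL(v)=O(h\tn v_2)\qquad\text{for all }v\in\Vh .
\end{equation}
Likewise $\D(U_h,U_I)=\LL(u_I)+\LL(u_h)+O(h^2)$. Here $\F(PU_h-PU_I;u_I)=O(h^2)$ by \eqref{e:F1}, and the curvature term is treated as in Lemma~\ref{l:D}(c).

We have $\Delta=\B(\mathcal E,U)+O(h^2)=\B(\mathcal E,PU_I)+O(h^2)$. Using \eqref{e:err}, and then \eqref{e:EL} with $v=u_h-u_I$, we get
\begin{equation}\label{e:J}
\Delta=s_1(u_h,u_I)+\LL(u_I)+\LL(u_h)+O(h^2)=\J(u_h)+O(h^2).
\end{equation}
Since $s_1\ge0$, equation \eqref{e:EL} also gives
\begin{equation}\label{e:Jmin}
\J(u_h)\le\J(v)+O(h^2)\qquad\text{if }v\in\Vh\text{ and }\tn{v-u_h}_2=O(h).
\end{equation}

\emph{Step 3: strong penalties.} Choose a smooth solenoidal $u=u^1$ with $Hu\not\equiv0$. This is possible because $K>0$ somewhere. As $n_h$ is constant on each element,
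\[
\nabla(u_h\cdot n_h)=(Du_h)^tn_h=\nabla(u_h\cdot n)-Hu_h+O(h|Du_h|).
\]
Test this with $Hu$ and integrate the first term on the right by parts. The result is
\[
(\nabla(u_h\cdot n_h),Hu)=-\|Hu\|_2^2+O(h).
\]
The function $u_h\cdot n_h$ is a polynomial on each flat triangle. An inverse estimate therefore shows that $T_h:=h^{-1}\|u_h\cdot n_h\|_{L^2(\Gh)}\ge c_1>0$ for small $h$. By \eqref{e:N}, $|\LL(u_h)|\lesssim[u_h\cdot n]_2$ is at most $c_2h(T_h+1)$. The constants $c_1$ and $c_2$ do not depend on $\Lambda$. Hence
\[
\J(u_h)\ge h\big(\Lambda T_h^2-2c_2(T_h+1)\big)\ge h
\]
if $\Lambda$ is large enough. We fix such a $\Lambda$. Then $\Delta\gtrsim h$ by \eqref{e:J}.

For a rigid rotation of the sphere, $\sigma$ is skew. The proof of \eqref{e:F3} then gives $\LL(u_h)=O(h^2)$, so every $\Lambda>0$ will do. This proves the last claim of the theorem.

\emph{Step 4: weak penalties.} Let $\zeta=-(\sigma:H)/(2\Lambda)$ and $v=I_h(u+h\zeta n)$. This field is admissible in \eqref{e:Jmin}, and $[v_n-h\zeta]_2=O(h^2)$. We have $|n-n_h|\le c_3h$ and $\nabla\delta=H+O(h^2)$. Therefore
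\[
s_1(v,v)\le2\Lambda h\big(\|\zeta\|_2^2+c_3^2\|u\|_2^2\big)+O(h^2),\qquad \LL(v)=h(\sigma:H,\zeta)+O(h^2).
\]
By \eqref{e:J} and \eqref{e:Jmin},
\[
\Delta\le-h\Big(\frac{\|\sigma:H\|_2^2}{2\Lambda}-2\Lambda c_3^2\|u\|_2^2\Big)+O(h^2).
\]
It remains to make the bracket positive. Since $\G$ is not a sphere, it has a non-umbilic point. Near this point choose a smooth function $\phi$ with $(n\times\nabla\phi)\cdot H\nabla\phi\ne0$, and a cutoff $\omega\not\equiv0$ supported there. The field $u=n\times\nabla(\omega\sin(L\phi))$ is solenoidal. As $L\to\infty$, it satisfies $\|u\|_2\lesssim L$ and $\|\sigma:H\|_2\gtrsim L^2$. One large, fixed $L$ gives the required field $u^2$.
\end{proof}

\begin{remark}
Theorems~\ref{t:main} and~\ref{t:lower} remain true if $\langle\Kh,u\cdot v\rangle$ is replaced by $(KP_hu,P_hv)_h$ with the exact curvature. In Lemma~\ref{l:D} this term is then estimated like the mass term. Thus even exact curvature data do not remove the first-order barrier for the Bochner form of \cite{HP}.
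\end{remark}

\end{document}
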